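# On wall crossing for double Hurwitz numbers in genus 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shadrin, Shapiro and Vainshtein found the chambers on which genus zero double Hurwitz numbers are polynomial, the jump of the polynomial between neighboring chambers, and the polynomial of the totally negative chamber. We derive all three results by induction from a single step of the cut-and-join recursion. We write this step as a sum over partitions of the set of zeros and poles into three blocks. In this form, the wall-crossing formula amounts to the Leibniz rule. The proofs use no moduli spaces, characters or graphs.

## §1. Introduction and results

Fix sequences $\mu=(\mu_1,\dots,\mu_m)$ and $\nu=(\nu_1,\dots,\nu_n)$ of positive integers with the same sum $d$. The genus zero *double Hurwitz number* $h^0_{\mu;\nu}$ counts covers $\mathbb{CP}^1\to\mathbb{CP}^1$ with labelled poles of orders $\mu_i$, labelled zeros of orders $\nu_j$, and simple branching over $m+n-2$ further prescribed points. Covers are taken up to isomorphism, and a cover $f$ has weight $1/|\operatorname{Aut}f|$.

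For $m=1$ the answer is classical: $h^0_{(d);\nu}=(n-1)!\,d^{n-2}$, see [GJ1]. For arbitrary $m$ and $n$, Goulden, Jackson and Vakil [GJV] showed that the dependence on $\mu$ and $\nu$ is piecewise polynomial. Its structure was determined by Shadrin, Shapiro and Vainshtein [SSV], whose results are Theorems 1.1–1.3 below. Their proof computes intersection numbers on spaces of admissible covers.

Several other approaches have appeared since. Johnson [Jo] extended all three theorems to arbitrary genus by means of the infinite wedge. Cavalieri and Marcus [CM] gave another intersection-theoretic treatment of wall crossing. Duchi, Poulalhon and Schaeffer [DPS] obtained the chamber polynomials from a bijection between covers and tree-like objects called Hurwitz mobiles.

The simplest earlier proof of Theorems 1.1 and 1.2 that we know, and the closest to ours, is due to Cavalieri, Johnson and Markwig [CJM1, §§4, 6]. They iterate the cut-and-join recursion to the end and obtain a sum over trivalent graphs with weighted, oriented edges and ordered vertices. Neighboring chambers are compared by cutting and regluing the graphs while keeping track of the orderings. This technique is still used for recent variants of the problem, see e.g. [HK].

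In this note we show that the iteration is unnecessary. One step of the recursion, written in the symmetric form (2.1), yields the wall-crossing formula by a short induction. The graph expansion, the vertex orderings and the regluing all drop out. Theorem 1.3 then follows from the same wall-crossing formula, without the Cayley–Hurwitz identity used in [SSV].

We keep the notation of [SSV]. For a sequence $a$ and a set of indices $K$, write $a(K)$ for the corresponding subsequence and $a_K$ for its sum. A bar denotes the complement of a set. Assume that $m+n\ge3$. The *parameter space* consists of all $(x,y)\in\mathbb R_{>0}^m\times\mathbb R_{>0}^n$ with $x_{[1,m]}=y_{[1,n]}$. It is cut into open *chambers* by the *resonances* $x_I=y_J$, where $I\subset[1,m]$ and $J\subset[1,n]$ are nonempty proper subsets. Passing to complements, we may assume that $1\notin I$. In [SSV] the coordinates are also required to be nonincreasing. We do not need this restriction.

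**Theorem 1.1.** *For every chamber $C$ there is a homogeneous polynomial $P_C$ of degree $m+n-3$ such that $h^0_{\mu;\nu}=P_C(\mu,\nu)$ for all $(\mu,\nu)$ in the closure of $C$.*

We regard $P_C$ as a function on the hyperplane $x_{[1,m]}=y_{[1,n]}$. It is unique, since $C$ is an open cone there. We also denote it by $P_{\mu;\nu}$, where $(\mu,\nu)$ is any point of $C$, not necessarily integral. Two chambers are *neighboring* along a resonance if no other resonance separates them.

**Theorem 1.2.** *Let $C$ and $C'$ be neighboring along $x_I=y_J$, with $x_I>y_J$ on $C$, and let $(\mu,\nu)\in C$. Then*
$$
P_C-P_{C'}=\binom{m+n-2}{|I|+|J|-1}(x_I-y_J)\,
P_{\mu(I);\,\nu(J),\,\mu_I-\nu_J}\;P_{\mu(\bar I),\,\mu_I-\nu_J;\,\nu(\bar J)},
$$
*where the last two factors are evaluated at $(x(I);y(J),x_I-y_J)$ and $(x(\bar I),x_I-y_J;y(\bar J))$, respectively.*

The *totally negative* chamber is given by the inequalities $x_I<y_J$, one for each resonance written with $1\notin I$.

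**Theorem 1.3.** *If $C$ is the totally negative chamber, then*
$$
P_C=(m+n-2)!\,x_1^{n-1}(x_1+\dots+x_m)^{m-2}.
$$

In §2 we state the recurrence and apply it in the simplest cases. In §3 we prove it and deduce the three theorems. The only facts about covers that we use are the Riemann existence theorem and the Riemann–Hurwitz formula.

## §2. Computations

### 2.1. The recurrence

Following [CJM2], we record poles and zeros in one vector. Let $N$ be a finite set, and call $z\in\mathbb R^N$ *balanced* if $z_N=0$. For a nonempty proper subset $A\subset N$, put
$$
z|A=(z(A),-z_A).
$$
This balanced vector is obtained by merging all entries outside $A$ into one. We denote the index of the new entry by $*$.

Suppose that the entries of $z$ are nonzero integers. Up to their order, $z=(\mu,-\nu)$, and we put
$$
H(z)=\frac{h^0_{\mu;\nu}}{(|N|-2)!},\qquad
w(A)=\begin{cases}
1&\text{if }|A|=1,\\
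z_A\,H(z|A)&\text{if }|A|>1,\ z_A>0,\\
0&\text{if }|A|>1,\ z_A\le0.
\end{cases}
$$
Since $H(d,-d)=1/d$, the equality $w(A)=z_AH(z|A)$ also holds for a singleton with a positive entry.

**Theorem 2.1.** *If $|N|\ge3$, then*
$$
(|N|-2)\,H(z)=\sum_{\{A_1,A_2,A_3\}}w(A_1)\,w(A_2)\,w(A_3),\tag{2.1}
$$
*where the sum runs over unordered partitions of $N$ into three nonempty blocks.*

This is a way of writing the genus zero cut-and-join equation of Goulden and Jackson, see [GJ2, GJV]. Its shape reflects the well-known cubic bosonic form of the cut-and-join operator, cf. [Di]. We prove it in §3.1.

### 2.2. One-part double Hurwitz numbers

The classical formula quoted in §1 is immediate from (2.1).

**Corollary 2.2.** *One has $H(d,-\nu)=H(\nu,-d)=d^{n-2}$.*

*Proof.* The first equality comes from replacing a cover $f$ by $1/f$. The second holds for $n=1$. For $n\ge2$, apply (2.1) to $(d,-\nu)$. In a nonzero term, the two blocks that avoid the entry $d$ are singletons. By induction on $n$,
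$$
(n-1)H(d,-\nu)=\sum_{j<k}(\nu_j+\nu_k)\,d^{n-3}=(n-1)\,d^{n-2}.\qquad\square
$$

### 2.3. Two examples

For $|N|=4$, formula (2.1) reads
$$
2H(z)=|z_1+z_2|+|z_1+z_3|+|z_1+z_4|.
$$
The jump of $h^0_{\mu;\nu}=2H(z)$ across a resonance is therefore $2(x_I-y_J)$, as Theorem 1.2 asserts.

Now let $z=(4,2,1,-5,-2)$. The three-element blocks with positive sums have entries $\{4,2,1\}$, $\{4,2,-5\}$, $\{4,2,-2\}$, $\{4,1,-2\}$ and $\{2,1,-2\}$. Their weights are $49$, $5$, $16$, $12$ and $2$. The only other nonzero term comes from the blocks $\{4,-2\}$, $\{2,1\}$, $\{-5\}$ and equals $6$. Hence $3H(z)=90$ and $h^0_{4,2,1;5,2}=180$, in agreement with [SSV, Corollary 2.2].

## §3. Proofs

### 3.1. Removing the last transposition

A *factorization of type $z$* is a tuple $(\sigma,\tau_1,\dots,\tau_s)$ that generates a transitive subgroup of $S_d$, where the $\tau_i$ are transpositions. It comes with a labelling: the cycles of $\sigma$ are labelled bijectively by the indices of the positive entries of $z$, and the cycles of $\rho=\tau_s\cdots\tau_1\sigma$ by those of the negative entries. The cycle labelled $i$ has length $|z_i|$.

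By the Riemann existence theorem, factorizations describe connected covers with numbered sheets. The Riemann–Hurwitz formula gives
$$
s\ge r:=|N|-2,
$$
with equality exactly in genus zero. Call a factorization with $s=r$ *minimal*. There are thus $d!\,r!\,H(z)$ minimal factorizations of type $z$.

*Proof of Theorem 2.1.* Take a minimal factorization and put $\rho'=\tau_{r-1}\cdots\tau_1\sigma$. Multiplication by $\tau_r$ either cuts a cycle of $\rho'$ in two or joins two of its cycles.

*Cut.* Suppose that a cycle of $\rho'$ is cut into the cycles $j$ and $k$ of $\rho$, and put $A=N\setminus\{j,k\}$. The two points moved by $\tau_r$ lie in one cycle of $\rho'$, so deleting $\tau_r$ preserves transitivity. What remains is a minimal factorization of type $z|A$, in which the cut cycle has label $*$ and length $z_A$.

Conversely, given such a factorization, $\tau_r$ and the labels $j,k$ can be chosen in $z_A$ ways. Indeed, the cycle $j$ is made of $|z_j|$ consecutive points of the cycle $*$, and the first of them is arbitrary. For given $\{j,k\}$ the count is
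$$
d!\,(r-1)!\,z_AH(z|A)=d!\,(r-1)!\,w(A).
$$

*Join.* Suppose that two cycles of $\rho'$ are joined into the cycle $j$ of $\rho$. Then $\sigma$ and $\rho'$ have $|N|+1$ cycles in total, so $r-1$ transpositions are too few for transitivity. Deleting $\tau_r$ therefore leaves exactly two orbits, each containing one of the joined cycles. The orbits split the remaining labels as $N\setminus\{j\}=A\sqcup B$, and the joined cycles have lengths $z_A>0$ and $z_B>0$. On the orbits we get factorizations of types $z|A$ and $z|B$. Both are minimal, because $(|A|-1)+(|B|-1)=r-1$.

Conversely, fix $j$, $A$ and $B$. This fixes the sizes $d_A$ and $d_B$ of the orbits. We choose the orbits, the positions of their transpositions in the tuple, a minimal factorization on each orbit, and finally $\tau_r$. The number of choices is
$$
\binom{d}{d_A}\binom{r-1}{|A|-1}\cdot d_A!\,(|A|-1)!\,H(z|A)\cdot d_B!\,(|B|-1)!\,H(z|B)\cdot z_Az_B,
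$$
which equals $d!\,(r-1)!\,w(A)w(B)$.

In a nonzero term of (2.1), each block either has a positive sum or is a negative singleton. Both kinds occur, since $z_N=0$. The terms with two negative singletons correspond to the cuts, and those with one correspond to the joins. Dividing the total count by $d!\,(r-1)!$ gives (2.1). $\square$

### 3.2. Chamber polynomials

Call a balanced vector $\alpha\in\mathbb R^N$ *generic* if $\alpha_A\ne0$ for every nonempty proper $A\subset N$. Up to passing to complementary subsets, the subset sums of $\alpha|A$ are the numbers $\alpha_B$ with $B\subseteq A$. In particular, $\alpha|A$ is generic whenever $\alpha$ is.

We now run the recurrence (2.1) with a variable balanced vector $z$, reading all signs from a fixed generic $\alpha$. For $|N|\ge3$, define polynomials $p_\alpha(z)$ by
$$
(|N|-2)\,p_\alpha=\sum_{\{A_1,A_2,A_3\}}w_\alpha(A_1)\,w_\alpha(A_2)\,w_\alpha(A_3),\tag{3.1}
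$$
where
$$
w_\alpha(A)=\begin{cases}
1&\text{if }|A|=1,\\
z_A\,p_{\alpha|A}(z|A)&\text{if }|A|>1,\ \alpha_A>0,\\
0&\text{if }|A|>1,\ \alpha_A<0.
\end{cases}
$$
A block $A$ has at most $|N|-2$ elements, so $\alpha|A$ is shorter than $\alpha$ and the recursion terminates. For $|N|=3$ it gives $p_\alpha=1$.

**Lemma 3.1.** (i) *The polynomial $p_\alpha$ is nonzero and homogeneous of degree $|N|-3$. It depends only on the signs of the sums $\alpha_A$ with $2\le|A|\le|N|-2$.*

(ii) *Let $z$ be a balanced vector of nonzero integers such that $\alpha_Az_A\ge0$ for all $A$. Then $H(z)=p_\alpha(z)$.*

*Proof.* We use induction on $|N|$.

(i) The weight $w_\alpha(A)$ is homogeneous of degree $|A|-1$ and depends only on the signs of $\alpha_B$ for $B\subseteq A$, $|B|\ge2$. This gives the degree and the assertion about signs. Moreover, $p_\alpha(\alpha)>0$. Indeed, at $z=\alpha$ all terms of (3.1) are nonnegative, and the term in which the two smallest entries form singletons is positive.

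(ii) By (2.1) and (3.1), it suffices to check that $w_\alpha(A)$ takes the value $w(A)$ at $z$ for $|A|>1$. If $z_A>0$, then $\alpha_A>0$, and the induction hypothesis applies to $z|A$ and $\alpha|A$. If $z_A<0$, then $\alpha_A<0$, and both weights vanish. They also both vanish if $z_A=0$. $\square$

### 3.3. Crossing a wall

The next statement places no condition on the signs of the individual entries. We will use this freedom in the proof of Theorem 1.3.

**Proposition 3.2.** *Let $N=K\sqcup L$ with $|K|,|L|\ge2$. Let $\alpha$ and $\alpha'$ be generic vectors such that $\alpha_K>0>\alpha'_K$, while $\alpha_A$ and $\alpha'_A$ have the same sign for all $A\ne K,L$. Then*
$$
p_\alpha-p_{\alpha'}=z_K\,p_K\,p_L,\qquad\text{where }p_K=p_{\alpha|K}(z|K),\quad p_L=p_{\alpha|L}(z|L).
$$

*Proof.* By Lemma 3.1(i), replacing $\alpha$ by $\alpha'$ changes neither $p_K$ nor $p_L$. Since $z_L=-z_K$, the statement is symmetric under the exchange $(\alpha,K)\leftrightarrow(\alpha',L)$. We argue by induction on $|N|$, comparing the recurrences (3.1) for $\alpha$ and $\alpha'$.

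A block that contains neither $K$ nor $L$ has the same weight in both recurrences. Consider a block $A\supseteq K$. Recall that $z|L$ is indexed by $L\cup\{*\}$ and that its entry at $*$ is $z_K$. Put $A^*=(A\setminus K)\cup\{*\}$. We claim that
$$
w_\alpha(A)-w_{\alpha'}(A)=z_K\,p_K\cdot w_{\alpha|L}(A^*),\tag{3.2}
$$
where the last weight is evaluated at $z|L$.

If $A=K$, the left-hand side is $z_Kp_K-0$ and $A^*$ is a singleton, so (3.2) holds. For $|N|=4$ this is the only case.

If $A\ne K$, then $\alpha_A$, $\alpha'_A$ and $(\alpha|L)_{A^*}=\alpha_A$ have the same sign. When it is negative, both sides of (3.2) vanish. When it is positive, apply the induction hypothesis to $\alpha|A$ and $\alpha'|A$, whose subset sums differ in sign only at $K$ and at its complement. The two polynomial factors that it produces belong to the vectors
$$
\alpha|K\qquad\text{and}\qquad(\alpha(A\setminus K),\,\alpha_K,\,-\alpha_A)=(\alpha|L)|A^*.
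$$
Thus $p_{\alpha|A}-p_{\alpha'|A}=z_K\,p_K\,p_{(\alpha|L)|A^*}$, and multiplication by $z_A$ gives (3.2).

Now subtract the two recurrences. In each term at most one of the three weights changes, because blocks containing $K$ and $L$ would leave no room for a third block. Replacing $K$ by $*$ identifies the partitions that have a block containing $K$ with all partitions of $L\cup\{*\}$ into three blocks. The two other blocks are proper subsets of $L$, and their weights are the same for $\alpha$, $\alpha'$ and $\alpha|L$. By (3.2) and the recurrence (3.1) for $\alpha|L$, these partitions contribute
$$
z_K\,p_K\cdot(|L|-1)\,p_L.
$$
By symmetry, the partitions that have a block containing $L$ contribute $z_K\,p_L\cdot(|K|-1)\,p_K$. Since $(|L|-1)+(|K|-1)=|N|-2$, the proposition follows. $\square$

### 3.4. Proofs of Theorems 1.1–1.3

Let $N=[1,m]\sqcup[1,n]$ and $z=(x,-y)$. The sum of $z$ over a nonempty proper subset of $N$ has the form $x_I-y_J$. If $I$ or $J$ is empty or is the whole index set, this sum has a constant nonzero sign on the parameter space. Otherwise its vanishing defines a resonance. Hence every point $(\mu,\nu)$ of a chamber $C$ gives a generic vector $\alpha=(\mu,-\nu)$.

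*Proof of Theorem 1.1.* The inequalities $\alpha_Az_A\ge0$ hold on the closure of $C$. By Lemma 3.1, the required polynomial is
$$
P_C(x,y)=(m+n-2)!\,p_\alpha(x,-y).\qquad\square
$$

*Proof of Theorem 1.2.* Let $\alpha$ and $\alpha'$ come from $C$ and $C'$. Apply Proposition 3.2 with $K=I\sqcup J$ and $L=\bar I\sqcup\bar J$. Here $z_K=x_I-y_J$, and by the preceding formula
$$
p_K=\frac{P_{\mu(I);\,\nu(J),\,\mu_I-\nu_J}}{(|K|-1)!},\qquad
p_L=\frac{P_{\mu(\bar I),\,\mu_I-\nu_J;\,\nu(\bar J)}}{(|L|-1)!}.
$$
Multiplying by $(m+n-2)!$ gives the theorem. $\square$

*Proof of Theorem 1.3.* For $m=1$ this is Corollary 2.2, so let $m\ge2$. By the same corollary and Lemma 3.1(ii),
$$
p_\alpha=\begin{cases}
z_i^{|N|-3}&\text{if }\alpha_i\text{ is the only positive entry of }\alpha,\\
(-z_i)^{|N|-3}&\text{if }\alpha_i\text{ is the only negative entry of }\alpha.
\end{cases}\tag{3.3}
$$

Let $U$ be the open convex set of all $a=(a_2,\dots,a_m)$ with $\sum|a_i|<1$. For $a\in U$ lying on none of the hyperplanes $a_I=0$, $\varnothing\ne I\subseteq[2,m]$, put
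$$
\alpha^a=(n-a_{[2,m]},\,a_2,\dots,a_m,\,\underbrace{-1,\dots,-1}_{n}),\qquad
\beta^a=(n-a_{[2,m]},\,a_2,\dots,a_m,\,-n).
$$
In either vector, consider the sum over a nonempty set of indices that avoids the first one. It equals $a_I$ if the set is some $I\subseteq[2,m]$, and it is negative otherwise. So both vectors are generic, and only the sums $a_I$ and their complements can change sign as $a$ moves in $U$.

We prove by induction on $m$ that
$$
p_{\alpha^a}(x,-y)=x_1^{n-1}\,p_{\beta^a}(x,-d),\qquad d=x_{[1,m]}=y_{[1,n]}.\tag{3.4}
$$
If all $a_i$ are negative, both sides equal $x_1^{m+n-3}$ by (3.3). Any other $a$ can be reached from such a point by a path in $U$ that crosses the hyperplanes $a_I=0$ one at a time. It therefore suffices to show that the two sides of (3.4) have equal jumps at each crossing.

If $|I|=1$, neither side changes, by Lemma 3.1(i). This settles the case $m=2$.

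If $|I|\ge2$, take $a$ on the side $a_I>0$ of the crossing and apply Proposition 3.2 with $K=I$ to both polynomials. The factor $z_Kp_K$ is the same for both, since $\alpha^a|I=\beta^a|I$. The factors $p_L$ are $p_{\alpha^b}$ and $p_{\beta^b}$, where $b$ is obtained from $a$ by replacing the entries in $I$ with their sum. The same replacement is made in $x$, and it affects neither $x_1$ nor $d$. The vector $b$ is shorter than $a$ and satisfies $\sum|b_i|<1$, so $p_{\alpha^b}=x_1^{n-1}p_{\beta^b}$ by induction. The jumps agree, which proves (3.4).

Finally, take all $a_i$ positive. Then $\alpha^a$ comes from a point of the totally negative chamber, and $p_{\beta^a}(x,-d)=d^{m-2}$ by (3.3). Multiplying (3.4) by $(m+n-2)!$ completes the proof. $\square$

*Remark.* The idea of letting an entry pass through zero, so that a zero of the cover becomes a pole, comes from [CJM2]. That such a passage produces no jump in genus zero is pointed out in [Ca, §2]. In (3.1) this is visible at once, because a singleton has weight $1$ whatever its sign.

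## References

[Ca] R. Cavalieri, *Hurwitz theory and the double ramification cycle*, Jpn. J. Math. **11** (2016), 305–331; arXiv:1410.8550.

[CJM1] R. Cavalieri, P. Johnson, and H. Markwig, *Tropical Hurwitz numbers*, J. Algebraic Combin. **32** (2010), 241–265; arXiv:0804.0579.

[CJM2] R. Cavalieri, P. Johnson, and H. Markwig, *Wall crossings for double Hurwitz numbers*, Adv. Math. **228** (2011), 1894–1937; arXiv:1003.1805.

[CM] R. Cavalieri and S. Marcus, *A geometric perspective on the piecewise polynomiality of double Hurwitz numbers*, Canad. Math. Bull. **57** (2014), 749–764; arXiv:1310.4040.

[Di] R. Dijkgraaf, *Mirror symmetry and elliptic curves*, in: The moduli space of curves, Progr. Math. **129**, Birkhäuser, 1995, 149–163.

[DPS] E. Duchi, D. Poulalhon, and G. Schaeffer, *Bijections for simple and double Hurwitz numbers*, preprint, 2014; arXiv:1410.6521.

[GJ1] I. Goulden and D. Jackson, *The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group*, European J. Combin. **13** (1992), 357–365.

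[GJ2] I. Goulden and D. Jackson, *Transitive factorisations into transpositions and holomorphic mappings on the sphere*, Proc. Amer. Math. Soc. **125** (1997), 51–60.

[GJV] I. Goulden, D. Jackson, and R. Vakil, *Towards the geometry of double Hurwitz numbers*, Adv. Math. **198** (2005), 43–92.

[HK] M. A. Hahn and R. Kramer, *Failing to keep the balance: explicit formulae and topological recursion for leaky Hurwitz numbers*, preprint, 2026; arXiv:2603.06094.

[Jo] P. Johnson, *Double Hurwitz numbers via the infinite wedge*, Trans. Amer. Math. Soc. **367** (2015), 6415–6440; arXiv:1008.3266.

[SSV] S. Shadrin, M. Shapiro, and A. Vainshtein, *On double Hurwitz numbers in genus 0*, arXiv:math/0611442; published as *Chamber behavior of double Hurwitz numbers in genus 0*, Adv. Math. **217** (2008), 79–96.
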